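\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\act}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Commuting actions of dense subgroups]{Cocycle superrigidity for commuting actions\\ of dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma,\Lambda$ be countable dense subgroups of an arbitrary connected Lie group $G$. We show that if $\Gamma$ acts strongly ergodically on $G$, then every countable-valued cocycle of the left-right action $\Gamma\times\Lambda\act G$ becomes cohomologous to a homomorphism on the universal cover. This is a case of a theorem for general locally compact groups, which derives such cocycles from equivariant covering spaces and contains both superrigidity theorems of Gaboriau, Ioana and Tucker-Drob. We also treat non-transitive actions. As an application, any two dense free subgroups of $PSL_2(\mathbb R)$ give a virtually W$^*$-superrigid action on the quotient of $PSL_2(\mathbb R)^2$ by any irreducible lattice.
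\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An orbit equivalence between free actions of countable groups produces a cocycle with values in a countable group. An action whose cocycles can all be described is therefore essentially determined by its orbits. This principle underlies the work of Zimmer \cite{Zi84} and Furman \cite{Fu99} on higher rank lattices, and that of Popa \cite{Po07,Po08} on Bernoulli actions of property (T) groups and product groups. For translation actions of dense subgroups, cocycle superrigidity was first obtained from property (T), by Ioana \cite{Io11,Io17} and Furman \cite{Fu11}.

Gaboriau, Ioana and Tucker-Drob \cite{GITD19} showed that a product structure can take the place of property (T). They considered the {\it left-right action} $(g,h)\cdot x=gxh^{-1}$ of two countable dense subgroups $\Gamma,\Lambda<G$, with $\Gamma$ acting strongly ergodically. They proved that countable-valued cocycles untwist to homomorphisms, on an open subgroup or on the universal cover, in three cases:
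\begin{itemize}
\item[(a)] $G$ is profinite and $\Gamma,\Lambda$ are finitely generated;
\item[(b)] $G$ is compact and has a simply connected covering group, and $\Lambda$ is finitely generated;
\item[(c)] $G$ is a connected simple Lie group and $\Lambda$ has an infinite cyclic subgroup with compact closure.
\end{itemize}
Cases (a) and (b) form their Theorem A, and (c) is their Theorem B. In each case the proof works inside compact subgroups of $G$ in which a part of $\Lambda$ is dense. There may be no such subgroups of positive dimension: $SL_n(\mathbb R)$, $n\geq 3$, and $SL_n(\mathbb C)$ contain dense free groups whose cyclic subgroups are all discrete \cite[Section 5.3]{GITD19}. The method was later adapted to one-sided translation actions of irreducible lattices \cite{DIP19,DV21}. For left-right actions, (a)--(c) are to our knowledge still the best available results.

\subsection{Cocycle superrigidity}
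The purpose of this paper is to remove compactness from the picture. We first fix some terminology. Groups denoted by $G$ or $H$ are locally compact and Polish, and carry a left Haar measure $m$. ``Simply connected'' includes connected and locally path connected. Throughout, $\Delta$ is a countable group with identity $e$.

A {\it cocycle} for a nonsingular action $\Theta\act(X,\mu)$ is a measurable map $w:\Theta\times X\to\Delta$ with $w(\gamma'\gamma,x)=w(\gamma',\gamma x)w(\gamma,x)$ almost everywhere. It is {\it cohomologous} to the cocycles $\varphi(\gamma x)^{-1}w(\gamma,x)\varphi(x)$, where $\varphi:X\to\Delta$ is measurable. The action is {\it cocycle superrigid} if every cocycle into a countable group is cohomologous to a homomorphism. Taking $\mu$ to be a probability measure, the action is {\it strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(\gamma A_n\triangle A_n)\to0$ for all $\gamma\in\Theta$.

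\begin{definition}
Let a countable group $\Theta$ act on $G$ by nonsingular homeomorphisms. A cocycle $w:\Theta\times G\to\Delta$ is {\it topological} if there are a principal $\Delta$-covering $P\to G$, a lift of the action to an action by bundle automorphisms of $P$, and a measurable section $s:G\to P$, such that $\gamma\, s(x)=s(\gamma x)\,w(\gamma,x)$ for all $\gamma$ and almost every $x$.
\end{definition}

Different sections of $P$ give cohomologous cocycles. Our hypothesis on $\Lambda$ is a local form of topological finite generation.

\begin{definition}
Let $\Lambda<G$ be a countable dense subgroup. A set $D\subset\Lambda$ is {\it confined} if there are a finite set $S\subset\Lambda$ and a compact set $K\subset G$ such that each element of $D$ is a word $s_n\cdots s_1$ in $S$ whose partial products $s_j\cdots s_1$, $0\leq j\leq n$, all lie in $K$. We call $\Lambda$ {\it finitely dense} if the closure of some confined set has non-empty interior.
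\end{definition}

Given an open subgroup $G_0<G$ and a covering homomorphism $\pi:\tilde G\to G_0$, we write $\tilde\Gamma=\pi^{-1}(\Gamma\cap G_0)$, and similarly for other subgroups. The {\it lift} of a cocycle $w$ of $\Gamma\times\Lambda\act G$ is the cocycle $w((\pi g,\pi h),\pi x)$ of $\tilde\Gamma\times\tilde\Lambda\act\tilde G$.

\begin{main}\label{A}
Let $G$ be a locally compact Polish group and $\Gamma,\Lambda<G$ countable dense subgroups. Assume that $\Gamma\act G$ is strongly ergodic and that $\Lambda$ is finitely dense. The second assumption holds automatically if $G$ is a real or $p$-adic Lie group, if $G$ is compact and $\Lambda$ is finitely generated, or if $\Lambda\act G$ is also strongly ergodic.

Then every cocycle $w:(\Gamma\times\Lambda)\times G\to\Delta$ of the left-right action into a countable group is topological. In particular:
\begin{enumerate}
\item If $G$ has a simply connected covering group $\tilde G$, for instance if $G$ is any connected Lie group, then the lift of $w$ to $\tilde G$ is cohomologous to a homomorphism.
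\item If $G$ is totally disconnected, then $w$ is cohomologous to a continuous cocycle.
\item If $G$ is compact and $\Gamma,\Lambda$ are finitely generated, then the lift of $w$ to some covering group $\tilde G$ of some open subgroup $G_0<G$ is cohomologous to a homomorphism. If $G$ is profinite, one can take $\tilde G=G_0$.
\end{enumerate}
\end{main}

\begin{remark}
Part (1) contains (b) and (c). For Lie groups it needs neither simplicity of $G$ nor any assumption on the dense subgroup $\Lambda$. Part (3) extends (a) to all compact groups; its conclusion is the one called essential cocycle superrigidity in \cite{DV21}. When $\Gamma=\Lambda$, the theorem holds for every $G$ under strong ergodicity alone.
\end{remark}

\begin{remark}
Finite density cannot be dropped, even for profinite $G$ (see Section \ref{sharp}). Some form of strong ergodicity is also needed \cite[Remark 1.4]{GITD19}. We do not know whether strong ergodicity of the product $\Gamma\times\Lambda$ would suffice.
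\end{remark}

\begin{example}
A dense subgroup of a connected simple Lie group acts strongly ergodically if it has algebraic entries in the adjoint representation \cite{BISG17}. Thus (1) applies to $G=SL_n(\mathbb R)$, any dense $\Gamma<SL_n(\mathbb Q)$, and every countable dense $\Lambda$. It also applies to the non-semisimple groups $\mathbb R^n\rtimes SO(n)$, $n\geq3$, with $\Gamma$ as in \cite{BI20}.
\end{example}

The proof uses the transitivity of $G$ only in its last step. This leads to our second theorem, in which the action of $\Gamma$ need not be by translations. The {\it commutant} $\mathcal C(v)$ of a cocycle $v:\Theta\times X\to\Delta$ is the group of measurable maps $f:X\to\Delta$ with $f(\gamma x)=v(\gamma,x)f(x)v(\gamma,x)^{-1}$ for all $\gamma\in\Theta$ and almost every $x$. A Lie algebra $\mathfrak h$ is {\it perfect} if $[\mathfrak h,\mathfrak h]=\mathfrak h$.

\begin{main}\label{B}
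Let $H$ be a simply connected Lie group with perfect Lie algebra, $\Lambda<H$ a countable dense subgroup, and $\Gamma$ a countable group. Let $\Gamma\times H\act(X,\mu)$ be a nonsingular action such that $\Gamma$ acts strongly ergodically. Let $w:(\Gamma\times\Lambda)\times X\to\Delta$ be a cocycle into a countable group.
\begin{enumerate}
\item There are a cocycle $v:(\Gamma\times H)\times X\to\Delta$ and a homomorphism $\rho:\Lambda\to\mathcal C(v)$ such that $w((g,h),x)=v((g,h),x)\,\rho(h)(x)$.
\item Suppose in addition that $\Gamma$ is a dense subgroup of a simply connected Lie group $H'$ with perfect Lie algebra, that the action extends to $H'\times H$, and that $\Lambda$ acts strongly ergodically. Then $w(\gamma,x)=u(\gamma,x)\,\rho(\gamma)(x)$ for a cocycle $u$ of $H'\times H$ and a homomorphism $\rho:\Gamma\times\Lambda\to\mathcal C(u)$.
\end{enumerate}
\end{main}

For homogeneous spaces of finite volume, this gives a result with no spectral or algebraic hypothesis on the dense subgroups.

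\begin{mcor}\label{C}
Let $G=G_1\times G_2$, where $G_1,G_2$ are connected non-compact simple Lie groups with trivial center, and let $\Sigma<G$ be an irreducible lattice. Let $\Gamma<G_1$ and $\Lambda<G_2$ be any countable dense subgroups, and put $\Theta=\Gamma\times\Lambda$. Let $\tilde G$ be the universal cover of $G$.

Then the left-right action $\tilde\Theta\times\tilde\Sigma\act\tilde G$ is cocycle superrigid. In particular, every countable-valued cocycle of $\Theta\act G/\Sigma$ pulls back to a cocycle cohomologous to a homomorphism of $\tilde\Theta\times\tilde\Sigma$.
\end{mcor}

\subsection{Orbit equivalence superrigidity}
Two ergodic actions are {\it stably orbit equivalent} (SOE) if their orbit relations have isomorphic restrictions to non-null sets. An action $\Delta\act Y$ is {\it induced from} $\Delta_0\act Y_0$ if $Y$ is, up to a null set, the disjoint union of the sets $gY_0$, $g\in\Delta/\Delta_0$. For Lie groups with trivial center, the following removes the side conditions from \cite[Corollary D]{GITD19}.

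\begin{mcor}\label{D}
Let $G$ be a connected Lie group with trivial center, $\pi:\tilde G\to G$ its universal cover and $Z=\ker\pi$. Let $\Gamma,\Lambda<G$ be countable dense subgroups such that $\Gamma\act G$ is strongly ergodic.

Then a free ergodic nonsingular action of a countable group is SOE to $\Gamma\times\Lambda\act G$ if and only if it is induced from an action conjugate to $(\tilde\Gamma\times\tilde\Lambda)/N\act\tilde G/N$, for some group $N$ with $\{(z,z):z\in Z\}\subset N\subset Z\times Z$.
\end{mcor}

\subsection{W$^*$-superrigidity}
Popa and Vaes \cite{PV14} proved uniqueness of Cartan subalgebras for all free ergodic probability measure preserving (p.m.p.) actions of products of non-abelian free groups. Together with Corollary \ref{C}, this yields the following.

\begin{mcor}\label{E}
Let $\Theta\act G/\Sigma$ be as in Corollary \ref{C}, and let $\Delta\act(Y,\nu)$ be a free ergodic p.m.p.\ action. Assume either that the two actions are SOE, or that $\Gamma,\Lambda$ are free groups and $L^\infty(Y)\rtimes\Delta\cong L^\infty(G/\Sigma)\rtimes\Theta$.

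Then $\Delta\act Y$ is induced from an action $\Delta_0\act Y_0$ of a finite index subgroup, and $\Delta_0/F\act Y_0/F$ is conjugate to $\Theta\act G/\Sigma$ for some finite normal subgroup $F<\Delta_0$.
\end{mcor}

For example, take $\Sigma=PSL_2(\mathbb Z[\sqrt2])<PSL_2(\mathbb R)^2$ and any two dense copies of $\mathbb F_2$ in $PSL_2(\mathbb R)$. The W$^*$-superrigid actions of $\mathbb F_2\times\mathbb F_2$ in \cite{GITD19} are compact and have algebraic generators. The present ones are mixing along every sequence that leaves compact subsets of $G$, and their generators may be transcendental.

\section{Cocycle rigidity for translation actions}

In this section we give a criterion for a cocycle of a left translation action to be topological. We fix a countable dense subgroup $\Lambda<H$. For $0<m(A)<\infty$, we denote by $m_A$ the normalized restriction of $m$ to $A$. A cocycle of a countable group can be set equal to $e$ on an invariant null set, so we may and do assume that the cocycle identity holds everywhere.

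\subsection{Confined sets}
For $D\subset\Lambda$ and compact $W\subset H$, let $D_W$ be the set of products $h_n\cdots h_1$ of elements of $D\cup D^{-1}$ with $h_j\cdots h_1\in W$ for all $j$.

\begin{lemma}\label{confined}
Finite sets are confined. If $D,D'$ are confined, then so are $D\cup D'$, $DD'$, $D^{-1}$ and $D_W$. There is a countable family of confined sets such that every confined set is contained in one of them. If $\Lambda$ is finitely dense, then every compact subset of $H$ lies in the closure of a confined set.
\end{lemma}

\begin{proof}
Let $S,K$ confine both $D$ and $D'$. Concatenating two words gives partial products in $KK$, and inverting a word gives partial products in $KK^{-1}$. Hence, if $K'$ is a compact set confining $D\cup D^{-1}$, the words for $D_W$ have partial products in $K'W$. For the third assertion, let $S$ and $K$ run through exhaustions of $\Lambda$ and $H$. For the last one, cover the compact set by finitely many $\Lambda$-translates of an open set in which a confined set is dense.
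\end{proof}

For a non-empty relatively compact open set $O\subset H$, let $\cR(D,O)$ be the equivalence relation on $O$ generated by $y\sim hy$, where $h\in D$ and $y,hy\in O$. It preserves $m_O$, and
\begin{equation}\label{words}
y'y^{-1}\in D_W\quad\text{whenever }(y',y)\in\cR(D,O)\text{ and }OO^{-1}\subset W.
\end{equation}
Part (2) of the next lemma is a local version of \cite[Lemma 4.1]{GITD19}.

\begin{lemma}\label{constant}
\begin{enumerate}
\item If $OO^{-1}\subset\overline D$, then $\cR(D,O)$ is ergodic.
\item Let $\overline D$ be a neighborhood of $1$, let $O\subset H$ be any open set, and let $f:O\to\Delta$ be measurable. Suppose that for each $h\in D$ there is a permutation $\alpha_h$ of $\Delta$ with $f(hy)=\alpha_h(f(y))$ for almost every $y\in O\cap h^{-1}O$. Then $f$ agrees almost everywhere with a locally constant map.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A,B\subset O$ be non-null. The function $h\mapsto m(hA\cap B)$ is continuous, is not identically zero, and vanishes outside $OO^{-1}$. So it is positive at some $h\in D$.

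(2) The statement is local, so we may assume that $O$ is relatively compact and $OO^{-1}\subset\overline D$. The set $\{y\in O\cap Ot^{-1}:f(yt)=f(y)\}$ is invariant under $\cR(D,O\cap Ot^{-1})$. Since $\Delta$ is countable, it is non-null for all $t$ in a neighborhood $V$ of $1$. By (1) it is then co-null in $O\cap Ot^{-1}$. By Fubini's theorem, $f$ is essentially constant on each open $O_1\subset O$ with $O_1^{-1}O_1\subset V$.
\end{proof}

\subsection{Charts}
Let $c:\Lambda\times H\to\Delta$ be a cocycle for the left translation action.

\begin{definition}
A {\it $D$-chart} for $c$ is a measurable map $\sigma:O\to\Delta$, defined on a non-empty open set, such that $\sigma(hy)^{-1}c(h,y)\sigma(y)$ is essentially constant on $O\cap h^{-1}O$ for each $h\in D$. We call $c$ {\it flat} if there is a compact set $C\subset H$ such that, for every confined $D$, there is a $D$-chart with domain contained in $C$.
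\end{definition}

We will use the following three properties.
\begin{itemize}
\item[(P1)] If $\sigma$ is a $D$-chart on $O$ and $\lambda\in\Lambda$, then $(\lambda\sigma)(\lambda y)=c(\lambda,y)\sigma(y)$ defines a $\lambda D\lambda^{-1}$-chart on $\lambda O$.
\item[(P2)] Let $t\in H$ and $c'(h,y)=f(hy)c(h,yt)f(y)^{-1}$, with $f$ measurable. If $\sigma$ is a $D$-chart for $c$ on $O$, then $f(y)\sigma(yt)$ is a $D$-chart for $c'$ on $Ot^{-1}$.
\item[(P3)] If $\overline D$ is a neighborhood of $1$ and $\sigma,\sigma'$ are $D$-charts, then $\sigma^{-1}\sigma'$ agrees almost everywhere with a locally constant map on the common domain.
\end{itemize}
The first two are direct computations. For (P3), the map $f=\sigma^{-1}\sigma'$ satisfies $f(hy)=\delta(h)f(y)\delta'(h)^{-1}$, where $\delta(h),\delta'(h)$ are the constants attached to the two charts. So Lemma \ref{constant}(2) applies.

\begin{lemma}\label{glue}
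Let a countable group $\Theta$ act on $H$ by nonsingular homeomorphisms, and let $w$ be a cocycle. Let $(O_i)$ be a countable open cover of $H$ and $\sigma_i:O_i\to\Delta$ measurable maps. Suppose that the maps
$$\tau^{ij}_\gamma(x)=\sigma_j(\gamma x)^{-1}w(\gamma,x)\sigma_i(x),\qquad x\in O_i\cap\gamma^{-1}O_j,$$
agree almost everywhere with locally constant maps, for all $\gamma$ in a symmetric generating set containing $1$. Then $w$ is topological.
\end{lemma}

\begin{proof}
We have $\tau^{ik}_{\gamma'\gamma}(x)=\tau^{jk}_{\gamma'}(\gamma x)\tau^{ij}_\gamma(x)$ almost everywhere. So the hypothesis holds for all $\gamma\in\Theta$, and the locally constant representatives satisfy this identity everywhere. Glue the spaces $O_i\times\{i\}\times\Delta$ by $(x,i,\delta)\sim(x,j,\tau_1^{ij}(x)\delta)$, and let $\gamma\cdot(x,i,\delta)=(\gamma x,j,\tau^{ij}_\gamma(x)\delta)$. The section $s(x)=(x,i,\sigma_i(x)^{-1})$ is well defined almost everywhere and has cocycle $w$.
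\end{proof}

\begin{proposition}\label{flat}
Assume that $\Lambda$ is finitely dense and $c$ is flat. Fix a confined set $D_0$ whose closure is a neighborhood of $1$.
\begin{enumerate}
\item For every confined $D$, the domains of the $D$-charts cover $H$.
\item If $\sigma,\sigma'$ are $D_0$-charts and $\lambda\in\Lambda$, then $\sigma'(\lambda y)^{-1}c(\lambda,y)\sigma(y)$ agrees almost everywhere with a locally constant map. Hence $c$ is topological.
\item If $H$ is simply connected, then $c$ has a $\Lambda$-chart with domain $H$. It is unique up to right multiplication by an element of $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z\in H$, and choose a confined set $E$ with $zC^{-1}\subset\overline E$. Take an $E^{-1}DE$-chart $\sigma$ on some $O\subset C$. The open set $zO^{-1}$ contains some $\lambda\in E$. By (P1), $\lambda\sigma$ is a $D$-chart on $\lambda O\ni z$.

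(2) Near any given point, (1) provides a $(D_0\cup\lambda^{-1}D_0\lambda)$-chart $\tau$. Then $\tau$ and $\lambda\tau$ are both $D_0$-charts, and
$$\sigma'(\lambda y)^{-1}c(\lambda,y)\sigma(y)=\big[\sigma'(\lambda y)^{-1}(\lambda\tau)(\lambda y)\big]\big[\tau(y)^{-1}\sigma(y)\big].$$
Now apply (P3) and Lemma \ref{glue}.

(3) The covering from (2) has a continuous section, which we write as $s(y)\sigma(y)$. Its cocycle $\sigma(hy)^{-1}c(h,y)\sigma(y)$ is continuous in $y$, hence constant. Uniqueness follows from (P3).
\end{proof}

\subsection{Constructing charts}
Uniformly close cocycles are cohomologous \cite[Lemma 2.1]{Io11}. We need a version with a parameter, in the spirit of \cite[Lemma 2.1]{GITD19}. The proof is the usual invariant vector argument.

\begin{lemma}\label{untwist}
Let $\cR$ be a countable p.m.p.\ equivalence relation on $(Y,\nu)$, and $(Z,\zeta)$ a standard probability space. Let $a,b:\cR\times Z\to\Delta$ be Borel maps which are cocycles of $\cR$ for each $z\in Z$. Assume that
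$$\zeta(\{z:a(y',y,z)\neq b(y',y,z)\})\leq\eps\quad\text{for all }(y',y)\in\cR.$$
Then there are an $(\cR\times\mathrm{id})$-invariant set $E\subset Y\times Z$ and a measurable map $\Phi:E\to\Delta$, equal to $e$ on a set of measure at least $1-2\eps$, such that
$$\Phi(y',z)=a(y',y,z)\,\Phi(y,z)\,b(y',y,z)^{-1}$$
for almost every $(y,z)\in E$ and all $y'\sim y$.
\end{lemma}

\begin{proof}
By \cite{FM77}, $\cR$ is generated by a countable group of automorphisms $\theta$ of $Y$. Let this group act on $Y\times Z\times\Delta$ by
$$\theta(y,z,\delta)=\big(\theta y,z,a(\theta y,y,z)\,\delta\, b(\theta y,y,z)^{-1}\big).$$
The action preserves the product of $\nu\times\zeta$ with the counting measure. The indicator function $\xi$ of $Y\times Z\times\{e\}$ satisfies $\langle\theta\xi,\xi\rangle\geq1-\eps$ for all $\theta$.

Let $\eta$ be the element of least $L^2$-norm in the closed convex hull of the orbit of $\xi$. Then $\eta$ is invariant, $\eta\geq0$, $\sum_\delta\eta(y,z,\delta)\leq1$, and $\langle\eta,\xi\rangle\geq1-\eps$. For each $(y,z)$ there is at most one $\delta$ with $\eta(y,z,\delta)>1/2$. Let $E$ be the set where it exists, and call it $\Phi(y,z)$. Since $\int(1-\eta(y,z,e))\leq\eps$, Markov's inequality finishes the proof.
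\end{proof}

\begin{lemma}\label{criterion}
Let $Q\subset W$ be compact neighborhoods of $1$, and let $V$ be a neighborhood of $1$. Let $D\subset\Lambda$ be a set whose closure is a neighborhood of $1$. Assume that for every $h\in D_W\cap V$ there is $\delta(h)\in\Delta$ with
$$m_Q(\{y\in Q:c(h,y)\neq\delta(h)\})\leq1/20.$$
Then $c$ has a $D$-chart with domain contained in $W^2$.
\end{lemma}

\begin{proof}
Choose an open set $O$ with $1\in O\subset W$ and $OO^{-1}\subset V\cap W\cap\overline D$, such that $m(yQ\triangle Q)\leq m(Q)/20$ for all $y\in O$. Let $\cR=\cR(D,O)$. For $(y',y)\in\cR$ we have $y'y^{-1}\in D_W\cap V$ by \eqref{words}. So for $t\in Q$ we may define
$$a(y',y,t)=c(y'y^{-1},yt),\qquad b(y',y,t)=\delta(y'y^{-1}).$$
For each $(y',y)\in\cR$, these two values differ on a set of $t$ of $m_Q$-measure at most $1/10$.

The map $a$ is a cocycle for each $t$. Given $y\sim y'\sim y''$, there is a $t$ at which $a$ and $b$ agree on all three pairs. As $b$ does not depend on $t$, it is a cocycle as well. Apply Lemma \ref{untwist} with $Z=Q$. Since $\cR$ is ergodic and $E$ is non-null, there is $t\in Q$ for which $\Phi(\cdot,t)$ is defined, and satisfies its equation, almost everywhere on $O$. Then $\sigma(yt)=\Phi(y,t)$ is a $D$-chart on $Ot\subset W^2$.
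\end{proof}

\section{Main technical result}

\begin{theorem}\label{tech}
Let $\Lambda<H$ be finitely dense and $\Gamma$ a countable group. Let $\Gamma\times H\act(X,\mu)$ be a nonsingular Borel action on a standard probability space, such that $\Gamma$ acts strongly ergodically. Let $w:(\Gamma\times\Lambda)\times X\to\Delta$ be a cocycle. For $x\in X$, define a cocycle of $\Lambda\act H$ by $c^x(h,y)=w(h,yx)$.

Then $c^x$ is flat for almost every $x\in X$.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{tech}}
We first show that the maps $w(h,\cdot)$ are almost invariant under small elements of $H$, uniformly for $h$ in a confined set. This is the strong ergodicity argument of \cite{GTD16} and \cite[Lemma 3.1]{GITD19}. The point is that it survives as long as the words stay in a compact set.

If $\Lambda$ is dense in a compact group, one can then average over $\Lambda$. Here we must average over a relation $\cR(D,O)$, and the word joining two points depends on the points. An estimate for each fixed word does not control such an average. We get around this by letting the words act on an auxiliary variable $y\in H$, independent of $x$, and evaluating the cocycle at $yx$. The estimate then holds for every pair in the relation, which is what Lemma \ref{untwist} requires.

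\subsection{Proof of Theorem \ref{tech}}
For $\gamma\in\Gamma\cup\Lambda$ and $t\in H$, put
$$B(\gamma,t)=\{x\in X:w(\gamma,tx)\neq w(\gamma,x)\}.$$
The isometric action of $H$ on $L^1(X,\mu)$ is strongly continuous. Hence $\mu(B(\gamma,t))\to0$ as $t\to1$, for each $\gamma$. Also, for every compact $K\subset H$,
\begin{equation}\label{unif}
\sup_{y\in K}\mu(y^{-1}A)\to0\ \text{ as }\mu(A)\to0,
\end{equation}
and $yty^{-1}\to1$ as $t\to1$, uniformly in $y\in K$.

\medskip
{\bf Claim 1.} If $D$ is confined, then $\sup_{h\in D}\mu(B(h,t))\to0$ as $t\to1$.

\medskip
{\it Proof of Claim 1.} Let $S,K$ confine $D$, and let $0<\eps<1/3$. By strong ergodicity there are a finite set $F\subset\Gamma$ and $0<\kappa<\eps$ with the following property: if $\mu(g^{-1}A\triangle A)<\kappa$ for all $g\in F$, then $\mu(A)<\eps$ or $\mu(A)>1-\eps$. Choose a neighborhood $U$ of $1$ such that
\begin{equation}\label{small}
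\mu\big(h^{-1}B(\gamma,hth^{-1})\big)<\kappa/2\quad\text{for all }\gamma\in F\cup S,\ h\in K,\ t\in U.
\end{equation}
Fix $t\in U$ and $h\in\Lambda\cap K$. Comparing the identity $w(h,gx)=w(g,hx)w(h,x)w(g,x)^{-1}$ at the points $x$ and $tx$ gives
$$g^{-1}B(h,t)\,\triangle\,B(h,t)\subset B(g,t)\cup h^{-1}B(g,hth^{-1})\qquad(g\in\Gamma).$$
Since $1\in K$, \eqref{small} shows that
\begin{equation}\label{dich}
\mu(B(h,t))<\eps\quad\text{or}\quad\mu(B(h,t))>1-\eps.
\end{equation}
For $s\in S$, the cocycle identity gives
$$B(sh,t)\subset B(h,t)\cup h^{-1}B(s,hth^{-1}).$$
So if $\mu(B(h,t))<\eps$, then $\mu(B(sh,t))<2\eps<1-\eps$. If moreover $sh\in K$, then \eqref{dich} improves this to $\mu(B(sh,t))<\eps$. As $B(1,t)$ is empty, induction along the words representing $D$ proves the claim. \hfill$\square$

\medskip
Fix a compact neighborhood $W$ of $1$ in $H$.

\medskip
{\bf Claim 2.} Let $D$ be a confined set whose closure is a neighborhood of $1$. Then $c^x$ has a $D$-chart with domain in $W^2$, for all $x$ in a set of measure at least $1/2$.

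\medskip
{\it Proof of Claim 2.} Put $D'=D_W$, $D''=(D')_W$ and $\eps=1/400$. The set of $x$ with $w(h,ytx)\neq w(h,yx)$ is $y^{-1}B(h,yty^{-1})$. By Claim 1 and \eqref{unif}, there is a compact neighborhood $Q\subset W$ of $1$ such that
\begin{equation}\label{pointwise}
\mu(\{x:w(h,ytx)\neq w(h,yx)\})\leq\eps\quad\text{for all }h\in D'',\ y\in W,\ t\in Q.
\end{equation}
Choose an open set $O$ with $1\in O\subset W$ and $OO^{-1}\subset W$, such that $m(yQ\triangle Q)\leq\eps\, m(Q)$ for all $y\in O$. Let $V=\{h\in H:m_O(O\cap h^{-1}O)>1/2\}$, which is a neighborhood of $1$.

By \eqref{words} and \eqref{pointwise}, Lemma \ref{untwist} applies to $\cR(D',O)$, the space $(Q\times X,m_Q\times\mu)$, and the cocycles
$$a(y',y,(t,x))=w(y'y^{-1},ytx),\qquad b(y',y,(t,x))=w(y'y^{-1},yx).$$
Let $\Phi(y,t,x)$ be the resulting map. Let $\beta(y,x)$ be the $m_Q$-measure of the set of $t$ for which $\Phi(y,t,x)$ is undefined or different from $e$. Then $\iint\beta\,dm_O\,d\mu\leq2\eps$. So the set $X'$ of $x$ with $\int\beta(y,x)\,dm_O(y)\leq4\eps$ has measure at least $1/2$.

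Take $x\in X'$ such that the equation for $\Phi$ holds for almost every $(y,t)$ in its domain; this excludes only a null set. Let $h\in D'\cap V$. Then
$$\int_{O\cap h^{-1}O}\big(\beta(y,x)+\beta(hy,x)\big)\,dm_O(y)\leq8\eps,$$
so the integrand is at most $16\eps$ on a non-null set of $y$. Choose such a $y$ for which the equation holds for almost every $t$. Outside a set of $t\in Q$ of measure at most $16\eps$, we have $\Phi(y,t,x)=\Phi(hy,t,x)=e$, and hence $c^x(h,yt)=c^x(h,y)$.

Since $m(yQ\triangle Q)\leq\eps\,m(Q)$, the map $c^x(h,\cdot)$ is constant on $Q$ outside a set of $m_Q$-measure at most $17\eps<1/20$. This holds for all $h\in D_W\cap V$, so Lemma \ref{criterion} applies to $c^x$. \hfill$\square$

\medskip
For $g\in\Gamma$ and $t\in H$ we have
\begin{equation}\label{equiv}
c^{gtx}(h,y)=w(g,hytx)\,c^x(h,yt)\,w(g,ytx)^{-1}.
\end{equation}
By (P2) with $t=1$, the property in Claim 2 is $\Gamma$-invariant. By ergodicity it holds for almost every $x$. Lemma \ref{confined} shows that it suffices to consider countably many sets $D$, each dense near $1$. Thus $c^x$ is flat, with $C=W^2$, for almost every $x$. \hfill$\blacksquare$

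\section{Proof of Theorem \ref{A}}

\subsection{Finitely dense subgroups}
We use two standard facts about strong ergodicity (see \cite{Sc80,CFW81}). It is preserved by stable orbit equivalence and by passing to factors. It fails for actions of amenable groups on non-atomic spaces.

\begin{lemma}\label{fd}
A countable dense subgroup $\Lambda<G$ is finitely dense in each of the following cases.
\begin{enumerate}
\item $G$ is a real Lie group with perfect Lie algebra.
\item $G$ is a real Lie group, and some countable dense subgroup $\Gamma<G$ acts strongly ergodically.
\item $G$ is compact and $\Lambda$ is finitely generated.
\item $G$ is a $p$-adic Lie group.
\item $\Lambda\act G$ is strongly ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We run the Solovay--Kitaev iteration \cite{DN06} and keep track of the partial products; compare \cite{BG03} for the global analogue. We may assume that $G$ is connected, of dimension $k$. Fix a left invariant Riemannian metric, and let $|g|$ be the distance from $g$ to $1$. Then $|gh|\leq|g|+|h|$ and $|g^{-1}|=|g|$. Call $A\subset G$ an $r$-net if every point of the unit ball is within distance $r$ of $A$.

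Choose $X_i,Y_i$ in the Lie algebra such that the brackets $[X_i,Y_i]$, $1\leq i\leq k$, form a basis. Let $|u|\leq r$, with $r$ small, and write $\log u=\sum c_i[X_i,Y_i]$. Put $a_i=\exp(\operatorname{sgn}(c_i)|c_i|^{1/2}X_i)$ and $b_i=\exp(|c_i|^{1/2}Y_i)$. These have size $O(r^{1/2})$. By the Campbell--Hausdorff formula, $\prod_i[a_i,b_i]$ is within $O(r^{3/2})$ of $u$. The differential of the commutator map vanishes at $(1,1)$. So moving each $a_i,b_i$ by at most $r$ moves this product by $O(r^{3/2})$.

Apply this to $u=a^{-1}g$, where $g$ is in the unit ball and $a$ is a nearby point of a net. We obtain $r_0,C>0$ such that, if $A$ is an $r$-net and $r\leq r_0$, then
$$A^+=\Big\{a\prod_{i=1}^k[a_i,b_i]\ :\ a,a_i,b_i\in A,\ \ |a_i|,|b_i|\leq C\sqrt r\Big\}$$
is an $(r/4)$-net. Start with a finite symmetric $r_0$-net $A_0=S\subset\Lambda$ and iterate, to get $4^{-n}r_0$-nets $A_n$.

Suppose that each element of $A_n$ is a word in $S$ with partial products of size at most $R_n$. Inverting a word with value $b$ increases the size of its partial products by at most $|b|$. So does appending a word with value $b$ to the right of a given word. We may therefore take $R_{n+1}=R_n+(4k+1)C2^{-n}\sqrt{r_0}$. This sequence is bounded, so $\bigcup_nA_n$ is confined. Its closure contains the unit ball.

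(2) Let $\tilde G$ be the universal cover of the identity component of $G$. The action $\tilde\Gamma\act\tilde G$ is SOE to $\Gamma\act G$, so it is strongly ergodic. If the Lie algebra were not perfect, $\tilde G$ would map onto $\mathbb R$. This would give a strongly ergodic action of an abelian group on $\mathbb R$, which is impossible. So (1) applies.

(3) In this case $\Lambda$ itself is confined.

(4) The group $G$ has an open subgroup $K$ which is a finitely generated pro-$p$ group, and the Frattini subgroup of $K$ is open \cite{DDMS99}. A finite subset of $\Lambda\cap K$ that generates the Frattini quotient generates a dense subgroup of $K$. This subgroup is confined.

(5) Let $O$ be a non-empty relatively compact open set, and let finite sets $S_n$ increase to $\Lambda$. The relations $\cR_n=\cR(S_n,O)$ increase to the restriction of the orbit relation to $O$, which is strongly ergodic. So they cannot all have invariant sets of measure $1/2$. Hence some $\cR_n$ is ergodic on a non-null invariant set $A$. The class of almost every $y\in A$ is dense in the support of $m_A$. By \eqref{words}, this class lies in $Dy$ for a confined set $D$. Thus $m(\overline D)>0$. By Steinhaus' theorem, the closure of $DD^{-1}$ is a neighborhood of $1$.
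\end{proof}

\subsection{Proof of Theorem \ref{A}}
The automatic cases of finite density are given by Lemma \ref{fd}. To prove that $w$ is topological, we conjugate the action by $x\mapsto x^{-1}$, so that it becomes $(g,h)\cdot x=hxg^{-1}$. Theorem \ref{tech} applies with $X=H=G$. Let $c$ be the restriction of $w$ to $\Lambda\times G$. Then $c^x(h,y)=c(h,yx)$ is flat for some $x$, so $c$ is flat by (P2).

Let $D_0$ be as in Proposition \ref{flat}, and cover $G$ by countably many $D_0$-charts $\sigma_i$. By Proposition \ref{flat}(2), the maps $\tau^{ij}_h$ of Lemma \ref{glue} are locally constant for $h\in\Lambda$. For $g\in\Gamma$ we have
$$c(h,yg^{-1})=w(g,hy)\,c(h,y)\,w(g,y)^{-1}.$$
So $yg^{-1}\mapsto w(g,y)\sigma_i(y)$ is again a $D_0$-chart, and (P3) shows that $\tau^{ij}_g$ is locally constant. By Lemma \ref{glue}, $w$ is topological. We return to the original action and let $P\to G$ be the equivariant covering.

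(1) The pullback of $P$ to $\tilde G$ is equivariant under $\tilde\Gamma\times\tilde\Lambda$ and has a continuous section. The cocycle of this section is continuous, hence a homomorphism. It is cohomologous to the lift of $w$.

(2) The space $G$ is a disjoint union of compact open sets over which $P$ is trivial. So $P$ has a continuous section.

(3) Cover $G$ by finitely many open sets $U_i$ whose closures have compact neighborhoods $C_i$ carrying continuous sections $s_i$ of $P$. Let $F\ni1$ be a finite symmetric generating set of $\Gamma\times\Lambda$. For $\gamma\in F$, write $\gamma s_i(x)=s_j(\gamma x)\tau_\gamma^{ij}(x)$ on the compact set $C_i\cap\gamma^{-1}C_j$. These finitely many maps $\tau^{ij}_\gamma$ are locally constant, hence uniformly so.

By the Peter--Weyl theorem, there is a closed normal subgroup $N<G$ such that $G/N$ is a Lie group, $U_iN\subset C_i$, and each $\tau^{ij}_\gamma$ is constant along $N$-cosets. The bundle data over the sets $U_iN$ then descend to $G/N$, and so does the action of each $\gamma\in F$. Hence $P$ is the pullback of an equivariant covering of $G/N$.

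Let $L$ be the identity component of $G/N$, $\tilde L$ its universal cover, and $G_0<G$ the preimage of $L$. The fiber product $\tilde G=G_0\times_L\tilde L$ is a covering group of $G_0$. The pullback of $P$ to $\tilde G$ comes from an equivariant covering of $\tilde L$, and we conclude as in (1). If $G$ is profinite, then $L$ is trivial and $\tilde G=G_0$. \hfill$\blacksquare$

\subsection{The role of finite density}\label{sharp}
We show that Theorem \ref{A} fails without the assumption on $\Lambda$. Let $G_p=SL_2(\mathbb Z/p\mathbb Z)$, and put $G=\prod_pG_p$ and $\Lambda=\bigoplus_pG_p$, where $p$ runs over the primes $p\geq5$. Let $\Gamma$ be the free group generated by $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It is dense in $G$, and acts strongly ergodically by Selberg's theorem \cite{Se65}.

\begin{proposition}
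The action $\Gamma\times\Lambda\act G$ has a countable-valued cocycle which is not cohomologous to a continuous one.
\end{proposition}

\begin{proof}
Let $\Gamma$ act on $I_p=G_p\sqcup\{*\}$ as follows. The element $b$ acts by translation on $G_p$ and fixes $*$. The element $a$ acts by translation, except that it sends $1$ to $*$ and $*$ to $a$. This action is transitive, and $a$ has no fixed point. The group $\Delta=(\bigoplus_p\mathbb Z[I_p])\rtimes\Gamma$ acts affinely on each $\mathbb Z[I_p]$.

Let $\psi_p(x)\in\mathbb Z[I_p]$ be the basis vector indexed by $x_p$, and put
$$w((g,h),x)=\Big(\sum_p\big(\psi_p(gxh^{-1})-g\psi_p(x)\big),\ g\Big).$$
The sum is finite for $b$ and for elements of $\Lambda$. It is almost surely finite for $a$, since $\sum_p|G_p|^{-1}<\infty$. So $w$ is a cocycle into $\Delta$, and $w(g,x)\cdot\psi_p(x)=\psi_p(gx)$.

Suppose that $w'(\gamma,x)=\varphi(\gamma x)^{-1}w(\gamma,x)\varphi(x)$ is continuous. Then $w'(a,\cdot)$ and $w'(b,\cdot)$ take finitely many values, and for large $p$ these all fix $0\in\mathbb Z[I_p]$. Hence $f(x)=\psi_p(x)-\varphi(x)\cdot0$ satisfies $f(gx)=gf(x)$ for $g\in\Gamma$. For large $p$ we also have $\varphi(x)\cdot0=0$ on a non-null set. By ergodicity, $f$ is a $\Gamma$-equivariant map from $G$ onto the basis $I_p$.

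The fibers of $f$ form a finite measurable partition of $G$ which is permuted by $\Gamma$, hence by $G$. So the action $\Gamma\act I_p$ extends to $G$. But $a$ and $b^{-1}$ are conjugate in $G$, and only $b^{-1}$ has a fixed point. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{B}}

(1) By Lemma \ref{fd}(1), $\Lambda$ is finitely dense. Let $L^0(H,\Delta)$ be the Polish group of measurable maps modulo null sets, and put
$$\mathcal E=\{(x,\sigma)\in X\times L^0(H,\Delta):\sigma\text{ is a $\Lambda$-chart for }c^x\}.$$
This is a Borel set. By (P3), each non-empty fiber over $X$ is a single orbit for right multiplication by $\Delta$. By Theorem \ref{tech} and Proposition \ref{flat}(3), almost every fiber is non-empty. The Lusin--Novikov theorem shows that the projection $X_0$ of $\mathcal E$ is Borel, and gives a Borel section $x\mapsto\sigma_x$ on $X_0$. We choose representatives so that $\sigma_x(y)$ is jointly measurable.

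By \eqref{equiv} and (P2), the formula
$$(g,t)\cdot(x,\sigma)=\big(gtx,\ y\mapsto w(g,ytx)\sigma(yt)\big)$$
defines a Borel action of $\Gamma\times H$ on $\mathcal E$. It commutes with $\Delta$. Hence $X_0$ is invariant, and there is a Borel cocycle $v$ of $\Gamma\times H\act X_0$ with $\gamma\cdot(x,\sigma_x)=(\gamma x,\sigma_{\gamma x}v(\gamma,x))$. Explicitly, for almost every $y$,
\begin{equation}\label{v}
\sigma_x(yt)=\sigma_{tx}(y)v(t,x),\qquad w(g,yx)\sigma_x(y)=\sigma_{gx}(y)v(g,x).
\end{equation}
Since $\sigma_x$ is a $\Lambda$-chart, there is a homomorphism $h\mapsto\rho(h)(x)$ from $\Lambda$ to $\Delta$ with
\begin{equation}\label{rho}
w(h,yx)\sigma_x(y)=\sigma_x(hy)\rho(h)(x).
\end{equation}
The homomorphism attached to a point of $\mathcal E$ is unchanged by the action of $\Gamma\times H$, and is conjugated by the action of $\Delta$. Therefore $\rho(h)\in\mathcal C(v)$.

It remains to evaluate the charts at $y=1$. Put $f(x,y)=\sigma_x(y)v(y,x)^{-1}$. By \eqref{v}, for each $t\in H$ we have $f(tx,y)=f(x,yt)$ almost everywhere. So $f(y^{-1}x,y)$ is essentially independent of $y$. Thus there is a measurable $\varphi:X\to\Delta$ with $\sigma_x(y)=\varphi(yx)v(y,x)$ for almost every $(x,y)$. Substitute this in \eqref{v} and \eqref{rho}, and use the identities
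\begin{align*}
v(y,gx)v(g,x)&=v(g,yx)v(y,x),\\
v(hy,x)\rho(h)(x)&=v(h,yx)\,\rho(h)(yx)\,v(y,x).
\end{align*}
We obtain, for almost every $x$,
$$\varphi(gx)^{-1}w(g,x)\varphi(x)=v(g,x),\qquad\varphi(hx)^{-1}w(h,x)\varphi(x)=v(h,x)\rho(h)(x).$$
Conjugating $v$ and $\rho$ by $\varphi$ proves (1).

(2) We regard cocycles as homomorphisms into the Polish group $L^0(X,\Delta)\rtimes(H'\times H)$ which split the projection to $H'\times H$. Measurable cocycles of locally compact groups give continuous homomorphisms. The commutant of a cocycle is the centralizer of its image in $L^0(X,\Delta)$.

By (1), $w(g)=v(g)$ and $w(h)=v(h)\rho_2(h)$, where $\rho_2(\Lambda)$ commutes with $v(\Gamma\times H)$. Apply (1) to $v|_{\Gamma\times\Lambda}$ with the roles of the factors exchanged. This gives a cocycle $u$ of $H'\times\Lambda$ with $u(h)=v(h)$ and $v(g)=u(g)\rho_1(g)$, where $\rho_1(\Gamma)$ commutes with $u(H'\times\Lambda)$. By density of $\Lambda$, both $u(H')$ and $\rho_1(\Gamma)$ commute with $v(H)$. So $u$ extends to $H'\times H$ by setting $u|_H=v|_H$, and $\rho_1(\Gamma)\subset\mathcal C(u)$.

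Since $H$ acts ergodically, two distinct elements of $\mathcal C(u|_H)$ differ almost everywhere. So this group is discrete. It is normalized by the connected group $u(H')$, hence centralized by it. Thus $\rho_2(\Lambda)\subset\mathcal C(u|_H)=\mathcal C(u)$. Finally, $\rho_2(\Lambda)$ commutes with $\rho_1(g)=u(g)^{-1}v(g)$. So $\rho(g,h)=\rho_1(g)\rho_2(h)$ is the required homomorphism. \hfill$\blacksquare$

\section{Proofs of Corollaries \ref{C}, \ref{D} and \ref{E}}

\subsection{Proof of Corollary \ref{C}}
We first recall why $\Gamma$ and $\Lambda$ act strongly ergodically on $G/\Sigma$; compare \cite{Sh00}. The representation $L^2_0(G/\Sigma)$ has strong spectral gap \cite[Introduction]{KS09}. That is, for some $q<\infty$, every irreducible representation weakly contained in it has a dense set of vectors with coefficients in $L^q(G)$. By \cite{CHH88}, some tensor power of its restriction to $G_1$ is then weakly contained in $L^2(G_1)$.

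If $\Gamma$ had almost invariant vectors in $L^2_0(G/\Sigma)$, it would therefore have them in $L^2(G_1)$. They would give a $\Gamma$-invariant mean on the bounded uniformly continuous functions on $G_1$. By density this mean would be $G_1$-invariant, but $G_1$ is not amenable. So $\Gamma$ has spectral gap on $G/\Sigma$, and so does $\Lambda$.

Let $w$ be a cocycle for $\tilde\Theta\times\tilde\Sigma\act\tilde G$. The group $\tilde\Sigma$ acts freely with a Borel fundamental domain, so we may assume that $w$ is trivial on $\tilde\Sigma$. Then $w$ comes from a cocycle of $\tilde\Theta=\tilde\Gamma\times\tilde\Lambda$ on $\tilde G/\tilde\Sigma=G/\Sigma$. By Theorem \ref{B}(2), this cocycle equals $u\rho$, where $u$ is a cocycle of $\tilde G$ and $\rho:\tilde\Theta\to\mathcal C(u)$ is a homomorphism.

By Fubini's theorem, every cocycle of $\tilde G\act\tilde G$ is a coboundary. So $u(g,x\tilde\Sigma)=\varphi(gx)\varphi(x)^{-1}$ for some measurable $\varphi:\tilde G\to\Delta$. For $\theta\in\tilde\Theta$ and $s\in\tilde\Sigma$, the maps
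$$\varphi(\theta x)^{-1}w(\theta,x)\varphi(x)=\varphi(x)^{-1}\rho(\theta)(x\tilde\Sigma)\varphi(x)\quad\text{and}\quad\varphi(xs^{-1})^{-1}\varphi(x)$$
are invariant under left translation by $\tilde G$. Hence they are constant, and $\varphi$ untwists $w$ to a homomorphism. \hfill$\blacksquare$

\subsection{From cocycles to orbit equivalence}
We use the following form of a principle going back to Zimmer \cite[Lemma 2.4]{DV21}. Let $M\act X$ be a free ergodic nonsingular action which is cocycle superrigid. Then every free ergodic nonsingular action SOE to it is induced from an action conjugate to $M/N\act X/N$, for some normal subgroup $N<M$ acting with a fundamental domain. The next lemma follows the proof of \cite[Corollary D]{GITD19}.

\begin{lemma}\label{OE}
Let $G$ be a connected Lie group with trivial center, $\pi:\tilde G\to G$ its universal cover, and $Z=\ker\pi$. Let $\Theta,\Sigma<G$ be countable subgroups, with $\Theta$ dense, and put $M=(\tilde\Theta\times\tilde\Sigma)/\{(z,z):z\in Z\}$. Assume that $\tilde\Theta\times\tilde\Sigma\act\tilde G$ is cocycle superrigid.

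Then $M\act\tilde G$ is free, and every free ergodic nonsingular action SOE to it is induced from an action conjugate to $M/N\act\tilde G/N$, where $N$ is a normal subgroup of $\tilde\Sigma\subset M$. If $\Sigma$ is dense, then $N\subset Z$.
\end{lemma}

\begin{proof}
Note that $Z$ is the center of $\tilde G$. If $\theta xs^{-1}=x$ on a non-null set, then the centralizer of $\theta$ is non-null, hence open, so $\theta=s\in Z$. Thus $M$ acts freely. Its action is also cocycle superrigid: a homomorphism cohomologous to a cocycle pulled back from $M$ is trivial on the elements $(z,z)$.

Let $N<M$ be a normal subgroup with a fundamental domain. Then $N\cap\tilde\Theta$ is discrete in $\tilde G$. It is normalized by the dense subgroup $\tilde\Theta$, hence by $\tilde G$, so it lies in $Z$. If $(\theta,s)$ represents an element of $N$, then $[\theta',\theta]\in N\cap\tilde\Theta\subset Z$ for all $\theta'\in\tilde\Theta$. So $\pi(\theta)$ is central in $G$, that is, $\theta\in Z$. This shows that $N\subset\tilde\Sigma$. If $\Sigma$ is dense, the same argument with the sides exchanged gives $N=N\cap\tilde\Sigma\subset Z$.
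\end{proof}

\subsection{Proof of Corollary \ref{D}}
Inducing an action does not change its SOE class. Neither does dividing a free action by a normal subgroup with a fundamental domain. This proves the ``if'' part. For the converse, note that $\tilde\Gamma\act\tilde G$ is strongly ergodic, being SOE to $\Gamma\act G$. By Theorem \ref{A}(1) applied to $\tilde G$, the action $\tilde\Gamma\times\tilde\Lambda\act\tilde G$ is cocycle superrigid. Now apply Lemma \ref{OE} with $\Theta=\Gamma$ and $\Sigma=\Lambda$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{E}}
In the notation of Lemma \ref{OE}, the action $\Theta\act G/\Sigma$ is $M/\tilde\Sigma\act\tilde G/\tilde\Sigma$. So it is free, ergodic and SOE to $M\act\tilde G$. If $\Gamma$ and $\Lambda$ are free groups, then $L^\infty(G/\Sigma)$ is the unique Cartan subalgebra of its crossed product, up to unitary conjugacy \cite{PV14}. An isomorphism of the crossed products then yields an orbit equivalence \cite{Si55}. So in both cases the two actions are SOE.

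By Corollary \ref{C} and Lemma \ref{OE}, $\Delta\act Y$ is induced from an action $\Delta_0\act Y_0$ conjugate to $M/N\act\tilde G/N$, with $N$ normal in $\tilde\Sigma$. Since $\nu$ is a probability measure, $[\Delta:\Delta_0]<\infty$. The Haar measure on $\tilde G/N$ is $M$-invariant, so by ergodicity it is proportional to $\nu|_{Y_0}$. In particular it is finite, and so $F=\tilde\Sigma/N$ is finite. Dividing by $F$ gives $\Theta\act G/\Sigma$. \hfill$\blacksquare$

\end{document}
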